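\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\PD}{PD}

\title{K\"ahler decomposition of 4--manifolds via branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baykur proved that every closed oriented smooth $4$--manifold is a union of two
Stein domains, one with reversed orientation, which carry Lefschetz fibrations
with the same boundary open book and induce isotopic contact structures. We
reprove this by pulling back the two hemispheres of $S^4$ under a branched
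covering with orientable branch surface. The covering comes from immersion
theory, and its branch surface is braided by the classical theorems of Alexander
and Markov. Neither the classification of overtwisted contact structures nor the
Giroux correspondence is needed.
\end{abstract}

\maketitle

\section{Introduction}

The $4$--sphere is a union of two balls. Each of them, one after a reversal of
orientation, is a Stein domain fibered by disks, and the two fibrations induce
the same open book on the equator. Baykur \cite[Theorem 5.2]{Ba} proved that
every closed oriented smooth $4$--manifold $X$ splits in this way, if Lefschetz
fibrations are allowed in place of the fibrations by disks. The aim of this
article is to obtain the general case as a pullback of the first example. The
two pieces will be the preimages of the hemispheres under a branched covering
$X\to S^4$ (Theorem~\ref{Main}).

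Splittings into two Stein pieces go back to Akbulut and Matveyev \cite{AM}, and
the difficulty is to make the boundary data agree. Baykur builds on work of
Etnyre and Fuller \cite{EF}, who fiber the two halves of a handle decomposition
separately and then match the open books. The matching uses Eliashberg's
classification of overtwisted contact structures \cite{El}, and Giroux's theorem
that open books supporting the same contact structure have a common
stabilization \cite{Gi}. A second proof, which extends to higher dimensions, is
due to Breen \cite{Br}. It rests on the convex hypersurface theory of Honda and
Huang \cite{HH} and, for the fibrations, on \cite{GP,BHH}. We use none of these
theorems. Our construction produces only one open book, so there is nothing to
match. Contact topology enters at the very end, in the standard passage from a
Lefschetz fibration to a Stein structure. The other inputs are characteristic
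classes, the Smale--Hirsch theorem, a normal form for surfaces in $S^4$, and
Markov's theorem on closed braids.

In Section~\ref{Models} we describe the local models for our coverings, and show
that a regular homotopy of boundary values can be absorbed by adding sheets. In
Section~\ref{Existence} we deduce that $X$ is a covering of $S^4$ branched over
an \emph{orientable} surface with transverse double points
(Theorem~\ref{Cover}). We have not found this statement in the literature. The
coverings of Piergallini \cite{Pi} have degree four, but their branch surfaces
need not be orientable. In Section~\ref{Decomposition} we braid the branch
surface and read off the decomposition.

Several of the ideas are borrowed. Loi and Piergallini \cite{LP} obtained
allowable Lefschetz fibrations from coverings branched over braided surfaces.
Hughes \cite{Hu} pursued this method for closed manifolds, in order to construct
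broken fibrations without contact topology, and pointed out that orientability
of the branch surface is the obstacle. The braiding of closed surfaces is due to
Viro and Kamada \cite{K1,K3}, and Kamada \cite{K2} also studied braids with
double points; our proof of Lemma~\ref{Braid} follows his method. Adding a sheet
along a slit is the usual stabilization of a branched covering. Our use of it is
a branched analogue of the wrinkling of Eliashberg and Mishachev \cite{EM1}, and
we claim no priority for that device. An h-principle for folded maps was used
earlier by Cannas da Silva \cite{C} to construct folded symplectic forms.

\section{Preliminaries}

We work in the smooth category and round corners without comment.

\subsection{Lefschetz fibrations and open books}

Let $\pi\colon W\to\Sigma$ be a map from a compact oriented $4$--manifold to an
oriented surface, whose regular fiber $F$ has nonempty boundary, and which is a
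product near the boundaries of the fibers. It is an \emph{achiral Lefschetz
fibration} if it has the form $z^2+w^2$ near each critical point. A critical
point is \emph{positive} or \emph{negative} according as the chart $(z,w)$
preserves or reverses the orientation of $W$. Several critical points may share
a fiber. If $\Sigma$ is a disk, then
$\partial W=\pi^{-1}(\partial\Sigma)\cup(\partial F\times\Sigma)$ is an open
book with page $F$, called the \emph{induced open book}. If moreover $F$ is
connected, all critical points are positive, and no vanishing cycle is
null-homologous in $F$, then $\pi$ is a \emph{PALF}.

\subsection{Stein manifolds and compatibility}

The following is all the contact topology we need.

\begin{theorem}[Loi--Piergallini \cite{LP}, Akbulut--Ozbagci \cite{AO}, Gay
\cite{Ga}; see also \cite{Pl,Et}]\label{Stein}
The total space of a PALF is a compact Stein surface with strictly pseudoconvex
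boundary, in such a way that the contact structure on the boundary is supported
by the induced open book.
\end{theorem}

This is the easy direction of the correspondence between PALFs and Stein
surfaces: the Lefschetz handles are attached as Stein handles along Legendrian
curves in the pages. We also recall that two contact structures supported by the
same open book are isotopic, by an interpolation of contact forms and Gray's
theorem \cite{Gi,Et}.

\subsection{Immersions and characteristic classes}

\begin{theorem}[Smale \cite{Sm}, Hirsch \cite{Hi}, Phillips \cite{Ph}; see
\cite{EM2}]\label{SH}
\hfill
\begin{enumerate}
\item[(a)] Let $V$ be a compact connected $4$--manifold, and let
$A\neq\partial V$ be a union of components of $\partial V$, possibly empty. A
fiberwise isomorphism $TV\to TS^4$ which is the derivative of an immersion near
$A$ is homotopic, rel $A$, to the derivative of an immersion $V\to S^4$.
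\item[(b)] Two immersions of a closed $3$--manifold in $S^4$ are regularly
homotopic if their derivatives are homotopic through fiberwise injective maps.
\end{enumerate}
\end{theorem}

Let $X$ be a closed connected oriented $4$--manifold. Then $p_1(X)=3\sigma(X)$,
and $w_2(X)$ is dual mod $2$ to an embedded closed oriented surface $S$, which
satisfies $S\cdot S\equiv\sigma(X)$ mod $2$ (see \cite{GS}). If $E\to X$ is an
oriented bundle of rank four with $w_2(E)=0$ and $p_1(E)=0$, then $E\oplus\R$ is
trivial. Indeed, $\pi_1,\pi_2,\pi_3$ of $SO(5)$ are $\Z/2,0,\Z$, and the two
obstructions are $w_2$ and $\pm p_1/2$. Finally, an oriented trivialization of
$E\oplus\R$ is the same thing, up to homotopy, as an orientation preserving
fiberwise isomorphism $E\to TS^4$: the summand $\R$ determines the map to $S^4$.

\subsection{Nodal surfaces and coverings}\label{Nodal}

A \emph{nodal surface} is a closed oriented surface $B$ immersed in $S^4$ with
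only transverse double points. An orientation preserving map
$f\colon X\to S^4$ is a \emph{nodal covering} branched over $B$ if its critical
values lie in $B$, and near each point it has the form
\[
f(z,w)=(z^m,w^n),\qquad m,n\in\{1,2\},
\]
in charts where $B$ is a union of coordinate axes. As with any branched
covering, $X$ is recovered up to diffeomorphism from the covering of
$S^4\setminus B$ and any regular neighborhood of $B$. We may therefore assume
that these formulas hold in charts of our choice at finitely many points of $B$,
provided $B$ is a union of axes in those charts.

Let $D\subset\C$ be the unit disk. Our model of the sphere is
\begin{equation}\label{sphere}
S^4=\partial(D\times D^3)=(D\times S^2)\cup(\partial D\times D^3).
\end{equation}
Writing $D^3=D^2\times[-1,1]$ also presents $S^4$ as the union of the two balls
$D\times D^2\times\{\pm1\}$ and a cylinder $S^3\times[-1,1]$, where
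$S^3=\partial(D\times D^2)$. We regard the last coordinate as time. Closed
braids will lie in the solid torus $D\times S^1\subset S^3$. A family of
disjoint properly embedded disks in a $4$--ball is \emph{trivial} if it is
isotopic rel boundary into the boundary sphere.

\begin{theorem}[Kawauchi--Shibuya--Suzuki \cite{KSS}, Kamada--Kawamura
\cite{KK}; see also \cite{K3,HKM}]\label{Normal}
\hfill
\begin{enumerate}
\item[(a)] After an isotopy, a nodal surface meets the two balls in trivial
families of disks. In the cylinder it is a product, except over finitely many
disjoint balls $Q_j\subset S^3$, over each of which it has one standard saddle
or one double point.
\item[(b)] Two trivial families of disks with the same boundary are isotopic rel
boundary.
\end{enumerate}
\end{theorem}

Part (a) is the usual reordering of critical points, with the minima pushed down
and the maxima pushed up.

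\section{Model branched maps}\label{Models}

A \emph{block} is one of the following maps $q\colon U\to U'$ between compact
oriented $4$--manifolds. Each is a covering away from a surface $K\subset U$,
its \emph{core}.

\smallskip
\emph{Type A.} Let $N$ be a Hermitian line bundle over a closed oriented
surface. Let $U$ and $U'$ be the unit disk bundles of $N$ and $N\otimes N$, and
put $q(v)=v\otimes v$. The core is the zero section.

\smallskip
\emph{Type B$_+$.} For $0<\rho<1$, form a complex surface $Y_\rho$ from
\[
\{(z,w): |z|\le1,\ |w|\le1,\ |zw|\le\rho\}
\]
by gluing the face $|w|=1$ to the face $|z|=1$ by $\gamma(z,w)=(1/w,\,zw^2)$.
The map $\gamma$ preserves the function $zw$, the form $dz\wedge dw$ and the
vector field $\nu=z\partial_z-w\partial_w$. It also commutes with squaring both
coordinates, so we can define
\[
q\colon Y_\rho\to Y_{\rho^2},\qquad q(z,w)=(z^2,w^2).
\]
The core $K=\{zw=0\}$ is a sphere with one positive double point, and
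$K\cdot K=0$. Thus $Y_\rho$ is the familiar fishtail neighborhood. It embeds in
a $4$--ball, as a regular neighborhood of Whitney's immersed sphere with one
positive double point.

\smallskip
\emph{Type B$_-$.} This is type B$_+$ with the orientations of $U$ and $U'$
reversed.

\smallskip
In every case $U'$ is spin, $U$ and $U'$ deformation retract to $K$ and $q(K)$,
and $q$ induces an isomorphism on $H^1(\,\cdot\,;\Z/2)$. For types B$_\pm$ the
last claim holds because $q$ preserves the loop formed by the real segments
$[0,1]$ of the two axes, which generates $\pi_1$.

\begin{definition}
Let $W$ be a compact oriented $4$--manifold. A map $f\colon W\to S^4$ is a
\emph{block map} if there are finitely many disjoint blocks
$U_i\subset\Int W$ such that $f$ is an orientation preserving local
diffeomorphism off their cores, and $f|_{U_i}=\iota_i\circ q_i$ for immersions
$\iota_i\colon U_i'\to S^4$.
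\end{definition}

Given disjoint blocks in a closed oriented $X$, we write $q\colon U\to U'$ for
their union. Let $E\to X$ be the bundle obtained by gluing $q^*TU'$, over $U$,
to $TX$, over $X\setminus\Int U$, by means of $dq$.

\begin{lemma}\label{Classes}
Suppose the blocks are a tubular neighborhood of a surface $S$, of type A, and
$k_\pm$ blocks of type B$_\pm$ lying in balls. Then
\[
w_2(E)=w_2(X)+\PD[S],\qquad p_1(E)=p_1(X)+3\,S\cdot S-6(k_+-k_-).
\]
\end{lemma}

\begin{proof}
The map $TX\to E$ given by $dq$ is an isomorphism off the cores. On a small
circle linking a core it is the loop $\mathrm{diag}(2z,1)$, which generates
$\pi_1GL^+(4,\R)$. Evaluating on surfaces transverse to the cores gives the
first formula, since the cores of type B$_\pm$ are null-homologous.

For the second, use connections on $TX$ and $E$ which agree outside $U$ and near
$\partial U$. Then $p_1(E)-p_1(X)$ is a sum of one number $p_1(E_q)$ for each
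block. Here $E_q$ is the bundle on the double $U\cup-U$ obtained by gluing
$q^*TU'$, over the first half, to $TU$, over the second. Note that classes in
$H^2$ pulled back from $U$ to the double have zero products, as $H^4(U)=0$.

In type A, $E_q$ is the sum of the pullback of $TS$ and a line bundle with first
Chern class $x+\PD[S]$, where $x$ is the pullback of $c_1(N)$. Hence
$p_1(E_q)=(x+\PD[S])^2=3\,S\cdot S$.

In type B$_+$, $E_q$ is a complex bundle. The form $dz\wedge dw$ trivializes
$\det TU$, and $\det dq=4zw$. So $c_1(E_q)=\PD[K]$, which has square zero. Since
$dq(\nu)=2\nu\circ q$, there is a section of $E_q$ equal to $2\nu\circ q$ on $U$
and to $\nu$ on $-U$. It has two zeros, of indices $4$ and $-1$. Thus
$c_2(E_q)=3$ and $p_1(E_q)=c_1^2-2c_2=-6$. Reversing the orientations changes
the sign.
\end{proof}

The next lemma is the source of flexibility. It is easy to push a boundary
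outward, and one can push it inward after supplying a new sheet for it to move
into.

\begin{lemma}\label{Slit}
Let $W$ be a compact oriented $4$--manifold with boundary $M$, and let
$g_0,g_1\colon M\to S^4$ be regularly homotopic immersions. If $g_0$ extends to
a block map of $W$, then so does $g_1$.
\end{lemma}

\begin{proof}
It suffices to show that extendability is locally constant in the $C^1$
topology. Fix an immersion $g$, and cover $M$ by the interiors of finitely many
closed balls $\Delta$ embedded by $g$. Let
$e\colon M\times[-\eps,\eps]\to S^4$ be the normal exponential map of $g$, with
the sign chosen so that $e$ preserves orientation when the last coordinate $s$
points out of $W$. For small $\eps$, the map $e$ is an immersion and embeds each
$\Delta\times[-\eps,\eps]$. For a function $u\colon M\to(-\eps,\eps)$, put
$g_u(x)=e(x,u(x))$. Every immersion close to $g$ is some $g_u$, up to a
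diffeomorphism of $M$ isotopic to the identity. So we must show that if $g_u$
extends, then every $g_v$ does. By a partition of unity we can pass from $u$ to
$v$ in steps, and assume that $v-u$ is supported in the interior of one
$\Delta$.

Let $f$ extend $g_u$. For small $\delta>0$, a collar of $W$ missing the blocks
is identified with $\{u-2\delta\le s\le u\}$ in such a way that $f=e$. Enlarge
$W$ by the region $\{u\le s\le\eps\}$, extending $f$ by $e$. Let $P$ be the
graph of $u-\delta$ over $\Delta$, which is a $3$--disk. Slit $W$ along $P$,
slit a copy of $S^4$ along $e(P)$, and glue the two crosswise. This gives
$W'=W\#S^4\cong W$, with a map $f'$ equal to $f$ on the first summand and to the
identity on the second. The two sheets are exchanged on going around the sphere
$\partial P$. So $f'$ is a block map, with one new block of type A around
$\partial P$.

A path in $W'$ which descends through the interior of $P$ continues in the new
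sheet. Hence $W'$ contains a copy of
\[
\Omega=\{u-\delta<s\le\eps\}\ \cup\ \bigl(\Int\Delta\times(-\eps,\eps]\bigr)
\]
on which $f'=e$, the part below $P$ lying in the new sheet. Since $v=u$ outside
$\Int\Delta$, the set $\Omega$ contains $\{v\le s\le\eps\}$. This region is a
collar of $\partial W'$, and it misses all the blocks if the new one is thin
enough. Deleting $\{v<s\le\eps\}$ leaves a copy of $W$, on which $f'$ is a block
map with boundary value $g_v$.
\end{proof}

\section{Existence of nodal coverings}\label{Existence}

\begin{theorem}\label{Cover}
Every closed connected oriented $4$--manifold $X$ admits a nodal covering
$f\colon X\to S^4$.
\end{theorem}

\begin{proof}
Choose an embedded closed oriented surface $S$ dual to $w_2(X)$, and put
$k=(\sigma(X)+S\cdot S)/2$, an integer. Take a tubular neighborhood of $S$ as a
block of type A. In disjoint balls away from it, place $|k|$ blocks of type
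B$_\pm$, the sign being that of $k$. By Lemma~\ref{Classes}, $w_2(E)=0$ and
\[
p_1(E)=3\sigma(X)+3\,S\cdot S-6k=0.
\]
So there is an orientation preserving fiberwise isomorphism
$\Phi\colon E\to TS^4$. We turn it into a block map in three steps.

First consider the blocks. As $U'$ is spin and has the homotopy type of a
$2$--complex, $TU'\oplus\R$ is trivial, and its oriented trivializations up to
homotopy form a torsor over $H^1(U';\Z/2)$. The same holds for
$q^*TU'\oplus\R$ over $U$, and $q$ induces an isomorphism on these groups. Hence
$\Phi|_U$ is homotopic to the pullback of a fiberwise isomorphism
$TU'\to TS^4$. By Theorem~\ref{SH}(a), we can take the latter to be $d\iota$ for
an immersion $\iota\colon U'\to S^4$. Put $f=\iota\circ q$ on $U$. After a
homotopy of $\Phi$, we have $\Phi=df$ near $\partial U$.

Next choose a ball $Z$ disjoint from $U$. The manifold
$V=X\setminus\Int(U\cup Z)$ is connected, because the cores have codimension
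two. By Theorem~\ref{SH}(a) with $A=\partial U$, the map $f$ extends over $V$ as
an immersion whose derivative is homotopic to $\Phi$.

Finally, $\Phi$ is defined over all of $Z$, where it is homotopic to the
derivative of an orientation preserving embedding $j\colon Z\to S^4$. By
Theorem~\ref{SH}(b), the immersions $j|_{\partial Z}$ and $f|_{\partial Z}$ are
regularly homotopic. Since $j$ is a block map with no blocks, Lemma~\ref{Slit}
extends $f|_{\partial Z}$ to a block map of $Z$. On both sides of $\partial Z$
we now have orientation preserving local diffeomorphisms, so they fit together
smoothly after a collar is reparametrized. This gives a block map
$f\colon X\to S^4$.

The critical values of $f$ are the images under the $\iota_i$ of the oriented
surfaces $q_i(K_i)$, which are embedded or have one transverse double point. A
small generic perturbation of the $\iota_i$, supported in the interiors of the
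$U'_i$, makes the union of these images a nodal surface $B$. The perturbed map
is still a block map, and it is a nodal covering branched over $B$.
\end{proof}

\begin{example}
For $X=\mathbb{CP}^2$ we can start with a line $S$ and one block of type B$_+$.
Blocks of type A alone would not suffice. A block map has $E\cong f^*TS^4$, so
Lemma~\ref{Classes} would force the cores to have total self-intersection $-1$.
\end{example}

\section{Decomposition theorem}\label{Decomposition}

We use the model \eqref{sphere}. A nodal surface $B\subset\Int D\times S^2$ is
\emph{braided} if it is embedded and transverse to the disks $D\times\{y\}$
except at finitely many \emph{special points}, lying over distinct points of
$S^2$, where it has the equation
\[
a^2=b\qquad\text{or}\qquad a^2=b^2
\]
in local complex coordinates $a$ on $D$ and $b$ on $S^2$. A special point is
\emph{positive} or \emph{negative} according as the chart $(a,b)$ preserves or
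reverses the orientation of $S^4$. As time passes a special point, a closed
braid changes by the insertion of $\tau^{\pm1}$ or $\tau^{\pm2}$, respectively,
where $\tau$ is a half twist of two adjacent strands.

\begin{lemma}[after Viro and Kamada]\label{Braid}
Every nodal surface $B$ is ambient isotopic to a braided one.
\end{lemma}

\begin{proof}
Put $B$ in the form of Theorem~\ref{Normal}(a), and let $L_-$ and $L_+$ be the
unlinks at the two ends of the cylinder. They differ by an oriented saddle move
or a crossing change in each ball $Q_j$. In suitable coordinates on $Q_j$, this
change inserts $\tau^{\pm1}$ or $\tau^{\pm2}$ into two parallel, equally
oriented strands. Move the $Q_j$ to small balls in $D\times S^1$, at distinct
angles, with these strands running in the positive direction of $S^1$. Then
apply Alexander's procedure \cite{Al} to the rest of $L_-$. It throws backward
arcs over or under the whole diagram, so it does not disturb the $Q_j$. Now
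$L_-$ and $L_+$ are closed braids.

By Markov's theorem \cite{Bi}, each of $L_\pm$ is related to a trivial closed
braid $\{x_1,\dots,x_r\}\times S^1$ by braid isotopies, stabilizations and
destabilizations. This gives a movie which runs from a trivial closed braid to
$L_-$, then to $L_+$, and then to a trivial closed braid. Cap its ends by the
flat disks $\{x_i\}\times D^2$ in the two balls. Markov moves are isotopies of
links, so the parts before $L_-$ and after $L_+$ are trivial families of disks.
By Theorem~\ref{Normal}(b), the resulting surface is isotopic to $B$. It is
braided except at the Markov moves, which we now remove.

Keep the braids over a smaller disk $D'\subset D$, and reserve for each Markov
move its own radial segment $[x,x']\subset D\setminus D'$, with
$x'\in\partial D$. The $3$--balls
\[
G_x=([x,x']\times S^2)\cup(\{x'\}\times D^3)
\]
are disjoint, and $G_x$ meets each level $S^3\times\{t\}$ in a disk bounded by
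the strand $\{x\}\times S^1$. A stabilization is a band sum with this strand
along a half-twisted band. We may therefore realize it by a canceling pair: the
birth of the strand along that disk, followed by the insertion of $\tau^{\pm1}$.
Push the newborn disk backward in time through $G_x$, fixing its boundary, until
it lies in $\partial G_x=\{x\}\times S^2$. This isotopy removes the birth. The
strand $\{x\}\times S^1$ is now present at all earlier times, and is capped by a
flat disk. Treat the destabilizations in the same way, with time reversed. The
final movie consists of braid isotopies and insertions of $\tau^{\pm1}$ and
$\tau^{\pm2}$, and is capped by flat disks, so the surface is braided.
\end{proof}

\begin{theorem}[Baykur \cite{Ba}]\label{Main}
Every closed oriented smooth $4$--manifold $X$ is the union of two codimension
zero submanifolds $X_+$ and $X_-$, meeting along
$H=\partial X_+=-\partial X_-$, with the following properties.
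\begin{enumerate}
\item $X_+$ and $-X_-$ are compact Stein manifolds with strictly pseudoconvex
boundaries.
\item The contact structures $\xi_+$ and $\xi_-$ which they induce on $H$ are
isotopic.
\item $X_+$ and $-X_-$ carry PALFs which induce the same open book on $H$, and
this open book supports both $\xi_+$ and $\xi_-$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ is connected. By Theorem~\ref{Cover} and
Lemma~\ref{Braid}, there is a nodal covering $f\colon X\to S^4$ whose branch
surface $B$ is braided. It is unbranched over $\partial D\times D^3$, so
\[
X=W\cup(\Gamma\times D^3),\qquad W=f^{-1}(D\times S^2),
\]
where $\Gamma$ is a union of circles. Let $\pi\colon W\to S^2$ be $f$ followed
by the projection. Near $\partial W=\Gamma\times S^2$ it is a product.

We claim that $\pi$ is an achiral Lefschetz fibration. It is a submersion
wherever $f$ is. Where $f$ has the form $(z^2,w)$, the image of $df$ is the
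tangent plane to a sheet of $B$, so $\pi$ is a submersion unless that sheet is
tangent to a disk $D\times\{y\}$. Two cases remain, and by Section~\ref{Nodal}
we may compute in the coordinates $(a,b)$. Over a point where $B=\{a^2=b\}$, the
covering is given by $z^2=b-a^2$ and $w=a$. Where $f$ has the form $(z^2,w^2)$,
we have $B=\{a^2=b^2\}$, and the covering is given by $2z^2=b-a$ and $2w^2=b+a$.
In both cases
\[
\pi=b=z^2+w^2,
\]
which proves the claim. Since $f$ preserves orientation, each critical point has
the sign of the special point below it. The regular fiber $F$ has boundary
$\Gamma$, and it is connected because $W$ is connected and $S^2$ is simply
connected.

No vanishing cycle is null-homologous. Indeed, let $y$ be a critical value, and
remove from $D\times\{y\}$ its finitely many points on $B$. The preimage of this
punctured disk is an unbranched covering of it, so every component of the
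preimage contains a boundary circle. Now $\pi^{-1}(y)$ is obtained from $F$ by
collapsing the vanishing cycles over $y$ to nodes, and the nodes lie over $B$.
Hence every component of the complement of these cycles in $F$ meets
$\partial F$. A null-homologous cycle would cut off a subsurface disjoint from
$\partial F$, which is impossible.

Choose a circle dividing $S^2$ into disks $D_+$ and $D_-$, whose interiors
contain the images of the positive and of the negative special points,
respectively. Span it by a disk $D_0\subset D^3$, which cuts $D^3$ into
half-balls $D^3_\pm$. Put
\[
X_\pm=\pi^{-1}(D_\pm)\cup(\Gamma\times D^3_\pm).
\]
These are the preimages under $f$ of two hemispheres of $S^4$. Adding
$\Gamma\times D^3_\pm$ only thickens the part $\Gamma\times D_\pm$ of the
boundary, so $X_\pm$ is a copy of $\pi^{-1}(D_\pm)$. Thus $\pi$ gives a PALF on
$X_+$. It also gives a PALF on $-X_-$, where we keep the orientation of $F$ and
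reverse that of $D_-$. The two bases then induce the same orientation on their
common boundary circle, and both PALFs induce the open book
\[
H=\pi^{-1}(\partial D_+)\cup(\Gamma\times D_0).
\]
By Theorem~\ref{Stein}, $X_+$ and $-X_-$ have Stein structures whose contact
structures $\xi_\pm$ are supported by this open book. In particular $\xi_+$ and
$\xi_-$ are isotopic.
\end{proof}

\begin{remark}
A strictly plurisubharmonic function $\psi$ on a Stein piece gives the exact
K\"ahler form $-dJ^*d\psi$, so Theorem~\ref{Main} is a decomposition into exact
K\"ahler manifolds. The construction of nicely folded K\"ahler structures in
\cite[Section 6]{Ba} takes this decomposition as its input, and applies
unchanged.
\end{remark}

\begin{remark}
One can compare the steps with those of \cite{EF,Ba}. The choices of $S$ and $k$
take the place of the adjustments of the two homotopy invariants of a plane
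field. Theorem~\ref{SH} and Lemma~\ref{Slit} take the place of the
classification of overtwisted structures. Markov's theorem, applied only to
unlinks, takes the place of Giroux's stabilization theorem. No separate work is
needed to make the fibrations allowable, since this holds for any covering of
the kind we use, as observed in \cite{LP}.
\end{remark}

\end{document}
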